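\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\Len}{\mathcal L}
\newcommand{\Ten}{\mathcal T}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Rea}{Re}

\title{{\sc Geodesic necks for the Teichm\"uller harmonic map flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

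\begin{document}

\begin{abstract}
We prove that the curves connecting the minimal surfaces found by the Teichm\"uller harmonic map flow are geodesics if the flow has finite length and no bubbles form on the degenerating collars. The length of each geodesic determines the exponential rate at which its collar pinches. We also construct a flow whose length diverges at most logarithmically and whose necks fail to be geodesics along every sequence of times.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented surface of genus at least $2$ and let $N\subset\R^K$ be a closed Riemannian manifold. The Teichm\"uller harmonic map flow of Rupflin and Topping \cite{RT} is the gradient flow of $E(u,g)=\frac12\int_M\abs{du}_g^2dv_g$ with respect to both a map $u:M\to N$ and a hyperbolic metric $g$. For a coupling constant $\eta>0$ it reads
\begin{equation}\label{flow}
\pt u=\tau_g(u),\qquad \pt g=\tfrac{\eta^2}{4}\Rea P_g(\Phi(u,g)),
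\end{equation}
where $\tau_g$ is the tension, $\Phi$ the Hopf differential and $P_g$ the $L^2$-orthogonal projection onto holomorphic quadratic differentials. We consider smooth solutions on $[0,\infty)$. Since $\frac{d}{dt}E=-\norm{\pt u}_{L^2}^2-\eta^{-2}\norm{\pt g}_{L^2}^2$, the energy decreases to a limit $E_\infty$ and the speed
$$G(t):=\norm{\pt u}_{L^2(M,g)}+\norm{\pt g}_{L^2(M,g)}$$
is square integrable. The flow decomposes maps into minimal surfaces in the following sense.

\begin{thm}[Contents of \cite{RT,RTZ,HRT,RTnp}]\label{thm:known}
Let $t_i\to\infty$ with $G(t_i)\to0$. Along a subsequence, $(M,g(t_i))$ converges, by collapsing $k\geq0$ simple closed geodesics, to a complete hyperbolic surface $\Sigma$ with $2k$ punctures. Up to finitely many bubbles, the maps converge to a limit $u_\infty$ which extends to each component of the compactification $\hat\Sigma$ as a branched minimal immersion or a constant. Away from further bubbles, the collars around the collapsing geodesics are mapped close to curves.

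If $N$ contains no non-constant harmonic sphere, then all smooth initial data lead to a smooth global solution, there are no bubbles, and the maps converge in $W^{2,2}_{loc}(\Sigma)$.
\end{thm}

Huxol, Rupflin and Topping showed that these connecting curves, or necks, can be non-trivial. In \cite[Remark 1.16]{HRT} they posed the problem of proving that, in a large class of situations, the necks converge to geodesics. In the language of \cite{R}, the limit would then be a \textit{geodesic bubble tree}.

Necks of harmonic maps are geodesics by \cite{CT,CLW}. Rupflin \cite{R} proved the same for sequences of maps with
\begin{equation}\label{criterion}
\norm{\tau_g(u)}_{L^2}=o(\ell^{1/2}),
\end{equation}
where $\ell$ is the length of the collapsing geodesic, and this condition is sharp for general sequences. For the flow from a torus, Ding, Li and Liu \cite{DLL} obtained a closed geodesic in the limit if the energy tends to zero. More recently, geodesic necks were found for almost harmonic maps from cylinders with free boundary \cite{LLZ}, and for a modified harmonic map flow in a fixed conformal class \cite{Zhang}.

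The purpose of this paper is to address the problem of \cite{HRT} for the flow \eqref{flow} itself. As we shall see, \eqref{criterion} fails at all large times for every non-trivial geodesic neck that we find, so the dynamics of the flow has to be used.

To state the results, let $r$ be the signed distance from a short simple closed geodesic of length $\ell=2\pi\la$. On its collar we have
\begin{equation}\label{collar}
g=dr^2+\rho^2d\theta^2=\rho^{-2}da^2+\rho^2d\theta^2,\qquad a:=\la\sinh r,\quad \rho:=\la\cosh r .
\end{equation}
The function $\rho$ is comparable to the injectivity radius. We say that \textit{no bubbles form on the collars} if
\begin{equation}\label{NB}
\lim_{\eps\to0}\ \limsup_{t\to\infty}\ \sup_{\{\inj_{g(t)}\leq\eps\}}\ \inj_{g(t)}\cdot\,\abs{du(t)}_{g(t)}=0 .
\end{equation}
This allows bubbles on the thick part of $M$. It holds for every solution if $N$ contains no harmonic spheres, for instance if $N$ has non-positive curvature, see Lemma \ref{lem:NB}. As in \cite{R}, the connecting curve is
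$$v(a,t):=\pi_N\Big(\frac1{2\pi}\int_{\{a\}\times S^1}u(t)\,d\theta\Big),$$
with $\pi_N$ the nearest point projection. We write $L_\eps(t)$ for the length of $v(\cdot,t)$ over $\abs a\leq\eps$, and we set $I(p):=\int_\R\cosh^{-p}r\,dr$.

\begin{thm}\label{thm:main}
Let $(u,g)$ be a solution of \eqref{flow} which satisfies \eqref{NB} and has finite length, that is $\int_0^\infty G\,dt<\infty$. Then finitely many simple closed geodesics have length $\ell(t)\to0$, and the lengths of all others are bounded away from zero. For each collapsing geodesic the limits
$$p^\pm:=\lim_{\eps\to0}\lim_{t\to\infty}v(\pm\eps,t),\qquad L:=\lim_{\eps\to0}\limsup_{t\to\infty}L_\eps(t)=\lim_{\eps\to0}\liminf_{t\to\infty}L_\eps(t)$$
exist, $L$ is finite, and the following holds.
\begin{enumerate}
\item (Pinching rate) As $t\to\infty$, $-\frac{d}{dt}\log\ell$ converges to the unique solution $\ka_\infty\in[0,1)$ of
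\begin{equation}\label{law}
\ka_\infty=\frac{\eta^2L^2}{4\pi}\,\frac{I(3-2\ka_\infty)}{I(1-\ka_\infty)^2}.
\end{equation}
\item (Geodesic neck) For every sequence $t_i\to\infty$ there are a subsequence and a geodesic $\gamma:[0,1]\to N$ of length $L$ from $p^-$ to $p^+$ such that
$$\lim_{\eps\to0}\limsup_{i\to\infty}\sup_{\{\abs a\leq\eps\}}\Big|u(t_i)-\gamma\Big(\frac1{I(1-\ka_\infty)}\int_{-\infty}^r\cosh^{\ka_\infty-1}\Big)\Big|=0 .$$
On bounded ranges of $r$ the convergence is smooth.
\end{enumerate}
\end{thm}

Thus the limits of such a flow in Theorem \ref{thm:known} are geodesic bubble trees, and the necks of infinite length allowed in \cite{CT,R} do not occur.

\begin{rmk}\label{rmk:main}
The geodesics $\gamma$ that arise form a connected set, since they are determined by the accumulation points of the path $t\mapsto(v,v_r)|_{r=0}$. So no subsequence is needed if $p^\pm$ are not conjugate along one of them, in particular if $N$ has non-positive curvature. On $\{\abs r\leq1\}$, a set of area comparable to $\ell$, the tension is asymptotic to $\ka_\infty\tanh r\,v_r$. Hence $L>0$ implies $\liminf_{t\to\infty}\ell^{-1/2}\norm{\tau_g(u)}_{L^2}>0$.
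\end{rmk}

Finite length is the usual consequence of a {\L}ojasiewicz inequality, see \cite{Simon}, and \cite{KRT} for solutions of \eqref{flow} that do not degenerate. The next result removes the hypothesis for analytic targets whenever the necks join distinct points. It applies for example to all closed hyperbolic manifolds.

\begin{thm}\label{thm:analytic}
Let $N$ be real analytic and without non-constant harmonic spheres, and let $(u,g)$ be any solution of \eqref{flow}.
\begin{enumerate}
\item Suppose that, for one sequence as in Theorem \ref{thm:known}, $u_\infty$ takes distinct values at the two punctures belonging to each collapsing geodesic. Then the flow has finite length, so all conclusions of Theorem \ref{thm:main} hold.
\item Suppose that, for some $\eps>0$, no $(M,g(t))$ contains two simple closed geodesics shorter than $\eps$. Then the flow converges to a geodesic bubble tree along some sequence of times.
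\end{enumerate}
\end{thm}

For smooth targets the necks need not be geodesics, however carefully the times are chosen.

\begin{thm}\label{thm:counter}
There is a smooth metric on $N=T^6$ without non-constant harmonic spheres such that, for every $M$ and $\eta$, there is a solution of \eqref{flow} with $E(t)-E_\infty=O(1/t)$ and with a collapsing geodesic that has the following property. Every sequence $t_i\to\infty$ has a subsequence along which an initial part of the connecting curve converges to a regular arc that contains no geodesic segment. In particular, the flow does not converge to a geodesic bubble tree along any sequence of times.
\end{thm}

By the Cauchy--Schwarz inequality on dyadic intervals, this flow has length $O(\log t)$ on $[0,t]$, while $E(t)-E_\infty=O(t^{-1-\eps})$ implies finite length. So $1/t$ is the critical power of energy decay for geodesic necks.

Two properties survive without any assumption on the length of the flow.

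\begin{thm}\label{thm:general}
Let $(u,g)$ be a solution of \eqref{flow} which satisfies \eqref{NB}, and consider a simple closed geodesic with $\ell(t)\to0$.
\begin{enumerate}
\item For every $\al>0$ there is $c>0$ with $\ell(t)\geq ce^{-(1+\al)t}$.
\item There is a set of times of density one along which every locally uniform limit of the curves $r\mapsto v$ is constant or a regular parametrisation of a geodesic.
\end{enumerate}
\end{thm}

The exponent $1$ depends neither on $\eta$ nor on $N$. It is optimal, since every $\ka_\infty\in(0,1)$ occurs, see Remark \ref{rmk:examples}.

The mechanism behind these results is that the connecting curve approximately solves the non-local equation
$$\pt v|_{r}=\na_rv_r+(1-\ka)\tanh r\,v_r,\qquad \ka:=-\frac{\dot\ell}{\ell}\approx\frac{\eta^2}{4\pi}\int\frac{\abs{v_r}^2}{\cosh r}\,dr .$$
The neck stretches the collar on the same time scale on which it relaxes, which is why its tension is not small. The drift term is tangential, however, so it does not affect the \textit{length} of the curve. There are two main difficulties. First, length enters through the ends of the collar, and this flux must be bounded by $G$ without logarithmic loss. Second, length could escape to $r=\pm\infty$ if $\ka$ were too often close to or above $1$. We exclude this by reducing the equation, after a Fourier transform, to a monotone delay equation for $\log\ell$.

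In the counterexample a minimal surface drifts forever. Its past positions are transported into the collar at unit speed, and the neck retains this trail.

We derive the equation for the neck in Section \ref{sect:collar}. In Section \ref{sect:length} we show that the length is almost monotone and prove Theorem \ref{thm:general}. Theorems \ref{thm:main}, \ref{thm:analytic} and \ref{thm:counter} are proved in Sections \ref{sect:main}, \ref{sect:analytic} and \ref{sect:counter}. We do not treat collars on which bubbles form.

\section{Estimates for the flow on thin collars}\label{sect:collar}

The constants $c,C>0$ may depend on the solution, but not on time. If $\ell\leq1$, then the collar contains $\{\abs a\leq\frac14\}$. Besides $r$ and $a$ we use the conformal coordinate $s$ and the function $S$ given by
$$ds=\rho^{-1}dr=\rho^{-2}da,\qquad S:=\frac1{\cosh r}=\frac\la\rho .$$
Note that $\rho^2=a^2+\la^2$ and $dv_g=da\,d\theta$. We call a quantity on the collar \textit{negligible} if it and each of its spatial derivatives are bounded by $Ce^{-c/\rho}$, with constants depending on the order of the derivative. It does not matter here which of $r,a,s$ we use.

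We need two results of Rupflin and Topping \cite[Section 4 and Lemma 2.3]{RTnp}. The projection $P_g$ is bounded on $L^1$ uniformly in $g$, so that
\begin{equation}\label{L1}
\norm{\pt g}_{L^1(M,g)}\leq C\min(1,G),
\end{equation}
and, with the integral taken over the whole collar,
\begin{equation}\label{RTlength}
\Big|\ka-\frac{\eta^2\ell}{16\pi^3}\int(\abs{u_s}^2-\abs{u_\theta}^2)\rho^{-2}ds\,d\theta\Big|\leq C\ell .
\end{equation}

The coordinates $(a,\theta)$ are given by maps $f_t$ into $M$ that depend smoothly on $t$. Define a vector field $Z$ by $df_t(Z)=\pt f_t$ and set $U:=u\circ f_t$, so that $\pt U=\tau(U)+dU(Z)$. On the collar, time derivatives are taken at fixed $(a,\theta)$ unless stated otherwise, but $u_t$ always stands for $\tau_g(u)$.

\begin{lemma}\label{lem:metric}
If $\ell\leq1$, then on $\{\abs a\leq\frac16\}$ we have
$$f_t^*\pt g=\Rea\big(b\,(ds+id\theta)^2\big)+h^\perp,\qquad Z=\beta(a,t)\partial_\theta+Z^\perp,$$
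where $h^\perp$ and $Z^\perp$ are $\min(1,G)$ times negligible quantities, and $b=b(t)\in\C$ satisfies
\begin{equation}\label{b}
\Rea b=2\ka\la^2,\qquad\abs b\leq C\min(\la,\la^{3/2}G).
\end{equation}
\end{lemma}

\begin{proof}
We split $f_t^*\pt g$ and $Z$ into their averages over rotations and the remainders $h^\perp$, $Z^\perp$. We have $f_t^*\pt g=\Rea(\sum b_ne^{n(s+i\theta)}(ds+id\theta)^2)$, and $b=b_0$. The $L^1$ and $L^2$ norms of the average are comparable to $\abs b\la^{-1}$ and $\abs b\la^{-3/2}$, which gives the bound on $b$. The modes $n\neq0$ are controlled by \eqref{L1} on suitable circles in $\{\frac15\leq\pm a\leq\frac14\}$. These have $s$-distance at least $c/\rho$ from a given point with $\abs a\leq\frac16$, which gives the claim for $h^\perp$.

Now we use that $\pt(f_t^*g)=f_t^*\pt g+L_Zg$, where by \eqref{collar} the left hand side is $-2\la\dot\la(ds^2-d\theta^2)$. Let $\zeta(a)\partial_a+\beta(a)\partial_\theta$ be the average of $Z$. The trace of the averaged equation gives $\zeta'=0$, and its $\theta\theta$-component gives $2\la\dot\la=-\Rea b+2a\zeta$. Hence $\zeta=0$ and $\Rea b=2\ka\la^2$.

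Write $Z^\perp=P\partial_s+Q\partial_\theta$. Up to constant factors, the components of $\rho^{-2}L_{Z^\perp}g=-\rho^{-2}h^\perp$ are $k_1=P_s+aP$, $k_2=Q_\theta+aP$ and $k_3=P_\theta+Q_s$. As $a_s=\rho^2$, we get
$$P_{\theta\theta}-\la^2P=\partial_\theta k_3-\partial_sk_2+ak_1,\qquad Q_\theta=k_2-aP .$$
Since $P$ and $Q$ have mean zero on each circle, they inherit the bounds of $h^\perp$.
\end{proof}

In particular, writing $\bar U$ for the mean of $U$ over circles,
\begin{equation}\label{slow}
\abs{\tfrac{d}{dt}\la^{1/2}}+\norm{\pt\bar U}_{L^2(da)}\leq CG,\qquad\abs{\pt\rho}\leq C,\qquad\abs{\na^k\pt g}_g\leq C_k\rho^{-1-k}.
\end{equation}
So on a parabolic cylinder of radius $\rho\ll1$ the metric is almost static.

\begin{lemma}\label{lem:NB}
If $N$ contains no non-constant harmonic sphere, then \eqref{NB} holds. Moreover, on each set $\{\inj\geq\eps\}$ all derivatives of $u$ are bounded uniformly in time.
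\end{lemma}

\begin{proof}
Suppose that $\inj\cdot\abs{du}\geq c$ at points $(x_i,t_i)$ with $t_i\to\infty$ and $\inj\to0$. Rescale parabolically by $\rho(x_i,t_i)$. By \eqref{slow} the metrics converge to a static flat cylinder, and the scale invariant integral $\iint\abs{u_t}^2$ tends to zero on compact sets. If the rescaled gradients are locally bounded, the maps subconverge to a non-constant harmonic map of finite energy on the cylinder. Otherwise the usual point selection and a further rescaling give such a map on $\R^2$. Either map extends to a harmonic sphere by \cite{SU}, a contradiction.

On $\{\inj\geq\eps\}$ all spatial derivatives of $\pt g$ are bounded by \eqref{L1}. The same blow-up argument bounds $du$ there, and parabolic estimates bound the higher derivatives.
\end{proof}

From now on we assume \eqref{NB}. The next lemma is a parabolic version of the angular energy estimates used in \cite{HRT,R}.

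\begin{lemma}\label{lem:reduction}
There are $t_0,a_0,\la_0>0$ such that the following holds on $\{\abs a\leq a_0\}$ for every collar and every $t\geq t_0$ with $\la(t)\leq\la_0$. The difference $U-v$ is negligible, and
\begin{equation}\label{neck}
\pt v=\tau(v)+\mathcal E,\qquad\tau(v)=\na_a(\rho^2v_a),\qquad\mathcal E\text{ negligible}.
\end{equation}
Moreover $\ka\geq-\frac14$ and
\begin{equation}\label{kappa}
\ka=\frac{\eta^2}{4\pi}J+O(\la),\qquad J:=\la\int_{-a_0}^{a_0}\abs{v_a}^2da=\int\abs{v_r}^2S\,dr .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\na$ is the flat gradient in $(s,\theta)$. Given a small $\eps_0=\eps_0(N)$, we use \eqref{NB} to choose $t_0,a_0,\la_0$ so that $\abs{\na U}\leq\eps_0$ on a neighbourhood of our region. By \eqref{slow} and interior parabolic estimates on the scale $\rho$,
\begin{equation}\label{crude}
\abs{\na^kU}\leq C_k\quad\text{for all }k.
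\end{equation}
Each time under consideration lies in an interval $[t_1,t]$ on which $\la\leq\la_0$, with $t_1=t_0$ or $\la(t_1)=\la_0$. On the parabolic boundary of $\{\abs a\leq a_0\}\times[t_1,t]$ we therefore have $\rho\geq c$.

With $A$ the second fundamental form of $N$, the equation for $U$ is
$$\rho^2\big(\pt U-\beta U_\theta-dU(Z^\perp)\big)=U_{ss}+U_{\theta\theta}+A(U)(\na U,\na U).$$
We differentiate in $\theta$, multiply by $U_\theta$ and integrate over a circle. The term with $\beta$ drops out. For $\vartheta:=\int_{S^1}\abs{U_\theta}^2d\theta$, Wirtinger's inequality then gives
$$(\rho^2\pt-\partial_s^2)\vartheta\leq-(2-C\eps_0)\int_{S^1}\abs{\na U_\theta}^2d\theta+Ce^{-c/\rho}\leq-\vartheta+Ce^{-c/\rho}.$$
As $\abs{\pt\rho}\leq C$ and $\partial_s\rho^{-1}=-\tanh r$, we have $\abs{(\rho^2\pt-\partial_s^2)e^{-c/\rho}}\leq\frac12e^{-c/\rho}$ for small $c$. The maximum principle yields $\vartheta\leq Ce^{-c/\rho}$. By interpolation with \eqref{crude}, $U-\bar U$ and hence $U-v$ are negligible.

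Averaging the equation for $U$ over circles again removes the term with $\beta$ and gives \eqref{neck}. The integral in \eqref{RTlength} equals $2\pi\int_{-a_0}^{a_0}\abs{v_a}^2da+O(1)$, which is \eqref{kappa}. Finally we decrease $\la_0$ to achieve $\ka\geq-\frac14$.
\end{proof}

For the rest of this section we stay in the setting of Lemma \ref{lem:reduction}, and all integrals are restricted to $\{\abs a\leq a_0\}$. On functions independent of $\theta$ the heat operator is
$$\Box:=\pt-\partial_a\rho^2\partial_a=\pt|_r-\partial_r^2-(1-\ka)\tanh r\,\partial_r .$$
Since $\pt\rho=-\ka S^2\rho$ and $\ka\geq-\frac14$, we have the barriers
\begin{equation}\label{barriers}
\Box(-\rho)\geq\tfrac34\rho,\qquad\Box(-e^{-3r/2})\geq\tfrac38e^{-3r/2}\ \text{ for }r>0,\qquad\Box a^{-1/2}\geq\tfrac15a^{-1/2}\ \text{ for }a\geq4\la .
\end{equation}

The weighted energy $\int\abs{v_a}^2da$ was used in \cite{RTnp} to rule out degeneration in finite time. Its coupling to $\ka$ gives bounds that are uniform in time.

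\begin{lemma}\label{lem:bounds}
We have $J+\abs\ka\leq C$ and $\abs{\na^ku}_g\leq C_k$ on $\{\abs a\leq a_0\}$. Moreover the square of $\Ten(t):=\norm{u_t}_{L^2(\{\abs a\leq a_0\})}$ is uniformly Lipschitz in $t$.
\end{lemma}

\begin{proof}
By \eqref{neck}, \eqref{crude} and integration by parts,
$$\frac d{dt}\int\abs{v_a}^2da=-2\int\rho^2\abs{\na_av_a}^2da+2\int\abs{v_a}^2da+O(1).$$
Thus $\dot J\leq(2-\ka)J+C\la$. By \eqref{kappa} this is a logistic inequality. It bounds $J$ and $\ka$, and shows that
\begin{equation}\label{two}
\limsup_{t\to\infty}\ka\leq2\quad\text{if }\la(t)\to0 .
\end{equation}

Differentiating \eqref{neck} in $r$, we see that $w:=\abs{v_r}$ is a weak solution of $\Box w\leq(1-\ka)S^2w+C\rho$. Within unit distance in $(r,t)$ of the parabolic boundary we have $\rho\geq c$, so $w\leq C$ there by \eqref{crude}. Elsewhere the local maximum principle and $J\leq C$ give $w\leq CS^{-1/2}$. Hence $w\leq C$ at $r=0$, and $\Box w\leq Ce^{-3\abs r/2}+C\rho$. The first two barriers in \eqref{barriers}, used on each half of the collar, give $w\leq C$. Interior $W^{2,p}$ estimates for \eqref{neck} and its $r$-derivatives now bound all $r$-derivatives of $v$, and so all covariant derivatives of $u$.

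Since $\pt g$ is trace free and divergence free, at fixed points of $M$ we have
\begin{equation}\label{ut}
\na_tu_t=\Delta u_t+\operatorname{tr}R^N(u_t,du)du-\langle\pt g,\na du\rangle .
\end{equation}
The right hand side is bounded. Indeed $\rho^{-2}\Rea b=2\ka S^2$, while $\rho^{-2}\operatorname{Im}b=O(1/\rho)$ only multiplies the mixed component of $\na du$, which is negligible. The circles $\abs a=a_0$ move with bounded normal speed, so the last claim follows.
\end{proof}

\begin{lemma}\label{lem:speed}
At a point of the collar with conformal factor $\rho$,
\begin{equation}\label{speed}
\abs{v_r}\leq CJ^{1/2}S+\frac1\rho\int_{\{\abs a\leq2\rho\}}\abs{u_t}\,dv_g+Ce^{-c/\rho}\leq C\big(J^{1/2}S+\rho^{-1/2}\Ten+e^{-c/\rho}\big).
\end{equation}
Consequently, for $\eps\leq a_0$,
\begin{equation}\label{short}
L_\eps\leq C\big((\la^{-1/2}G)^{1/2}+\la^{-1/2}G+\la^{1/2}+\eps\big).
\end{equation}
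Furthermore $W:=\abs{v_a}$ satisfies, in the sense of distributions,
\begin{equation}\label{FP}
\pt W-\partial_a^2(\rho^2W)\leq-c\rho^{-1}\abs{v_r\wedge\na_rv_r}^2+Ce^{-c/\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Set $X:=\rho^2v_a=\rho v_r$, so that $\na_aX=\tau(v)$. This differs from $u_t$ by a negligible term. We obtain \eqref{speed} by integrating $\abs{\partial_a\abs X}\leq\abs{\tau(v)}$, starting from a point with $\abs r\leq1$ and $\abs{v_r}\leq CJ^{1/2}$. By \eqref{b} and \eqref{kappa} we have $J\leq C\la^{-1/2}G+C\la$, so integration in $r$ gives \eqref{short}.

For $X_\eps:=(\abs X^2+\eps^2)^{1/2}$ we have
$$\partial_a^2X_\eps\geq X_\eps^{-1}\langle X,\na_a^2X\rangle+X_\eps^{-3}\abs{X\wedge\na_aX}^2 .$$
Here $\na_a^2X=\na_tv_a-\na_a\mathcal E$, $\abs{X\wedge\na_aX}=\rho\abs{v_r\wedge\na_rv_r}$ and $\abs X\leq C\rho$. Letting $\eps\to0$ gives \eqref{FP}.
\end{proof}

\section{Almost monotonicity of the length of the neck}\label{sect:length}

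We now fix a geodesic with $\la(t)\to0$ and consider large $t$. We cut off the neck at a scale $\de(t)$ that adapts to the speed of the flow. Set
$$\Gamma(t):=\la(t)^{1/2}+\int_0^\infty e^{-\abs{t-t'}}G(t')\,dt'.$$
Then $\Gamma\to0$ as $G\in L^2$, and $\abs{\dot\Gamma}\leq C\Gamma$ as $\ka$ is bounded. By Lemma \ref{lem:bounds}, $G\geq\Ten\geq\Ten(t)/2$ on an interval of length $c\Ten(t)^2$ around $t$, so $\Ten^3\leq C\Gamma$. We let $\de:=\Gamma^{\al_0}$, with $\al_0\in(0,\frac16]$ so small that $\abs{\dot\de}\leq\de/12$. Then
\begin{equation}\label{scales}
\Ten\leq C\de^2,\qquad\la^{1/2}\leq\Gamma\leq\de^6,\qquad e^{-c/\de}\leq C\Gamma .
\end{equation}
The flux of length across $\abs a\sim\de$ will be controlled by the mean speed
$$\mathcal B(t):=\frac1\de\int_{\{\rho<\de\}}\abs{u_t}\,dv_g .$$
At a fixed time we only know that $\mathcal B\leq C\de^{-1/2}G$. The factor $\de^{-1/2}$ disappears upon integration in time.

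\begin{lemma}\label{lem:flux}
As $t_1\to\infty$ we have, uniformly in $t_2\geq t_1$,
$$\int_{t_1}^{t_2}\mathcal B\,dt\leq C\int_{t_1}^{t_2}(G+\Gamma)\,dt+o(1).$$
\end{lemma}

\begin{proof}
By \eqref{ut}, Kato's inequality and Lemma \ref{lem:bounds},
$$(\pt-\Delta)\abs{u_t}\leq C\abs{du}^2\abs{u_t}+C\abs{\pt g}$$
weakly, with $\pt$ taken at fixed points of $M$. We test this with
$$\phi:=\chi_0(a)\min(\rho^{-1},\de^{-3/4}\rho^{-1/4}),$$
where $\chi_0$ is a fixed cut-off function supported in $(-a_0,a_0)$ and equal to $1$ near $0$. One computes
$$(\pt+\Delta)\rho^{-\al}=\al\big(\al-1+(\ka-\al)S^2\big)\rho^{-\al}.$$
The kink at $\rho=\de$ contributes a negative measure to $\Delta\phi$. Passing from fixed $a$ to fixed points of $M$ changes $\pt\phi$ by the bounded term $d\phi(Z^\perp)$. As $\frac34\abs{\dot\de}/\de\leq\frac1{16}$, and $\phi\geq\de^{-1}$ where $\rho<\de$, we get
$$(\pt+\Delta)\phi\leq-\tfrac1{8\de}1_{\{\rho<\de\}}+CS^2\phi+C .$$
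The volume form is constant in time, and $\abs{du}^2\leq C(S^2+\min(1,\Ten^2/\rho)+e^{-c/\rho})$ by \eqref{speed}. Hence $\mathcal P:=\int\phi\abs{u_t}dv_g$ satisfies
$$\dot{\mathcal P}+\tfrac18\mathcal B\leq CG+C\int\phi\Big(S^2\abs{u_t}+\min(1,\Ten^2/\rho)\abs{u_t}+\abs{\pt g}\Big)dv_g .$$
We estimate the three terms using \eqref{scales} and $\int S^2da\leq\pi\la$. As $u_t$ is bounded, the first is at most $C\de^{-3/4}\la^{3/4}\leq C\Gamma$. The second is at most
$$CG\de^{-3/4}\Big(\int\abs a^{-1/2}\min(1,\Ten^4a^{-2})\,da\Big)^{1/2}\leq CG\de^{-3/4}\Ten^{1/2}\leq CG .$$
By Lemma \ref{lem:metric}, the third is at most $C\de^{-3/4}\la^{-5/4}\abs b+CG\leq CG$. Since $0\leq\mathcal P\leq C\de^{-3/4}\Ten\to0$, the lemma follows by integration.
\end{proof}

Let $\chi=\chi_1(a/\de)$, where $\chi_1$ is a cut-off function supported in $[-\frac14,\frac14]$ and equal to $1$ on $[-\frac18,\frac18]$. We define
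$$\mu:=\chi W,\qquad\Len(t):=\int\mu\,da=\int\chi\abs{v_r}\,dr .$$
By \eqref{speed}, the length of $v$ over $\de/8\leq\abs a\leq\eps$ is at most $C(\la/\de+\de^{-1/2}\Ten+\eps)$. So the cut-off loses no length in the limit:
\begin{equation}\label{outer}
\limsup_{t\to\infty}\abs{L_\eps(t)-\Len(t)}\leq C\eps .
\end{equation}

\begin{lemma}\label{lem:monotone}
We have $\pt\mu-\partial_a^2(\rho^2\mu)=q-\nu$, where $\nu\geq c\chi\abs{v_r\wedge\na_rv_r}^2dr\,dt$ is a measure and $q\geq0$ is a function with $q\leq Ce^{-c/\rho}$ on $\{\abs a<\de/8\}$. As $t_1\to\infty$, uniformly in $t_2\geq t_1$,
\begin{equation}\label{monotone}
\Len(t_2)-\Len(t_1)+\nu(\R\times[t_1,t_2])=\int_{t_1}^{t_2}\!\!\int q\,da\,dt\leq C\int_{t_1}^{t_2}(G+\Gamma)\,dt+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{FP} and $\abs{\partial_a(\rho^2W)}\leq\abs{\tau(v)}$, the first claim holds with
$$q:=C\chi e^{-c/\rho}+(\abs{\chi_t}+\rho^2\abs{\chi_{aa}})W+2\abs{\chi_a}\abs{\tau(v)}.$$
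The derivatives of $\chi$ are supported in $\{\de/8\leq\abs a\leq\de/4\}$. This set has bounded length in $r$, and on it $\abs{v_r}\leq C(\mathcal B+\Gamma)$ by \eqref{speed} and \eqref{scales}. Also $\abs{\chi_t}+\rho^2\abs{\chi_{aa}}+\de\abs{\chi_a}\leq C$. Thus $\int q\,da\leq C(\mathcal B+\Gamma)$, and Lemma \ref{lem:flux} gives \eqref{monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) We may assume $\al\leq1$. By \eqref{two}, for large $t$,
$$(\pt+\rho^2\partial_a^2)\rho^{-\al}=\al\big(1+\al+(\ka-2-\al)S^2\big)\rho^{-\al}\leq\al(1+\al)\rho^{-\al}.$$
Testing \eqref{FP} with $\chi_0\rho^{-\al}$ hence gives $\int W\rho^{-\al}da\leq Ce^{\al(1+\al)t}$. As $v_r$ is bounded, $J\leq C\int\abs{v_r}S^\al dr=C\la^\al\int W\rho^{-\al}da$. So $\frac d{dt}\la^{-\al}=\al\ka\la^{-\al}\leq Ce^{\al(1+\al)t}$, which gives the claim.

(2) By \eqref{monotone}, the mass of $\nu$ up to time $t$ is $o(t)$. Hence $\nu(\R\times[t-1,t+1])\to0$ as $t\to\infty$ within a set of density one. Let $t_i\to\infty$ in this set. By Lemma \ref{lem:bounds}, the maps $v(\cdot,t_i+\cdot)$, as functions of $(r,t)\in\R\times[-1,1]$, subconverge locally uniformly with all their $r$-derivatives. We may assume that $\ka(t_i+\cdot)$ converges weakly-$*$ to some $k$.

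By Lemma \ref{lem:monotone} the limit satisfies $v_r\wedge\na_rv_r=0$, and its speed $w=\abs{v_r}$ is a weak solution of $w_t=w_{rr}+((1-k)\tanh r\,w)_r$. By the Harnack inequality, $w(\cdot,0)$ is either zero or everywhere positive.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

Assume that $G\in L^1$. By \eqref{slow}, a geodesic with $\ell\leq\frac14$ at some late time keeps $\ell\leq1$ forever, and its length converges. There are only finitely many such geodesics, which proves the first claim. We fix one with $\ell\to0$.

By \eqref{slow} and Lemma \ref{lem:bounds}, $v(a,t)$ converges as $t\to\infty$ for every $a\neq0$. By \eqref{speed} the limit has length at most $C\eps$ over $0<\abs a\leq\eps$, so $p^\pm$ exist.

Let $\eps>0$. At large times with $\Len\geq\eps$, \eqref{short} and $\Len\leq L_\de$ give $\la^{1/2}\leq C_\eps G$. On intervals consisting of such times the right hand side of \eqref{monotone} is therefore $o(1)$. It follows that
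$$\max(\Len(t_2),\eps)\leq\max(\Len(t_1),\eps)+o(1)\quad\text{for }t_2\geq t_1\to\infty .$$
As $\eps$ is arbitrary, $\Len$ has a finite limit. By \eqref{outer} this is the number $L$ of the theorem. If $L=0$, then $J\to0$ as $v_r$ is bounded, so $\ka\to0$ and we are done.

So suppose that $L>0$. Then $\la^{1/2}\leq CG$ for all large $t$, and $\Gamma\in L^1$. By \eqref{monotone} the measure $q\,da\,dt+\nu$ is finite. Its projection onto the time axis is $n(t)dt$, where $n:=2\int q\,da-\dot\Len\in L^1$.

We first express $\mu$ in terms of the history of $Y:=-\log\la$. We keep $\la$ unchanged after some large time and extend it by a constant to all earlier real times. In this section $s$ denotes a time lag, and
$$d_t(s):=Y(t)-Y(t-s),\qquad\Xi_s:=e^{\sqrt2B_s-s},$$
where $B$ is a standard Brownian motion. We rescale $\mu$ to $\omega_t(x):=\la\mu(\la x,t)$. Thus $x=\sinh r$ and $\omega_t\,dx=\chi\abs{v_r}dr$.

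\begin{lemma}\label{lem:fourier}
As $t\to\infty$, the Fourier transform of $\omega_t$ satisfies, uniformly in $\zeta$,
\begin{equation}\label{fourier}
\hat\omega_t(\zeta)=L\,\Ex\exp\Big(-\zeta^2\int_0^\infty\Xi_s^2e^{2d_t(s)}ds\Big)+o(1).
\end{equation}
Moreover, if $\Theta$ is the sum of two independent copies of $\Xi^2$, then
\begin{equation}\label{delay}
\dot Y(t)=\mathcal K[d_t]+o(1),\qquad\mathcal K[d]:=\frac{\eta^2L^2}{8\pi^{3/2}}\,\Ex\Big[\Big(\int_0^\infty\Theta_se^{2d(s)}ds\Big)^{-1/2}\Big].
\end{equation}
\end{lemma}

\begin{proof}
The function $F(\xi,t):=\int e^{-i\xi a}\mu\,da$ is bounded, smooth in $\xi$ and locally Lipschitz in $t$. Since $\rho^2=a^2+\la^2$, Lemma \ref{lem:monotone} gives
$$\abs{F_t-\xi^2F_{\xi\xi}+\la^2\xi^2F}\leq n(t).$$
The process $\xi\Xi$ has generator $\xi^2\partial_\xi^2$. By the Feynman--Kac formula, for $t>t_1$,
$$\Big|F(\xi,t)-\Ex\Big[F(\xi\Xi_{t-t_1},t_1)\exp\Big(-\xi^2\int_0^{t-t_1}\Xi_s^2\la(t-s)^2ds\Big)\Big]\Big|\leq\int_{t_1}^\infty n .$$
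By the Markov property, $H(\xi,t):=\Ex\exp(-\xi^2\int_0^\infty\Xi_s^2\la(t-s)^2ds)$ satisfies the same relation without error. Therefore
$$\abs{F-LH}(\xi,t)\leq\Ex\,\abs{F-LH}(\xi\Xi_{t-t_1},t_1)+\int_{t_1}^\infty n .$$
The integral in $H$ is almost surely finite and positive. So $(F-LH)(\xi,t_1)$ tends to $\Len(t_1)-L$ as $\xi\to0$, and to $0$ as $\abs\xi\to\infty$. The probability that $\abs\xi\Xi_{t-t_1}$ lies in a given compact subset of $(0,\infty)$ tends to zero as $t\to\infty$, uniformly in $\xi$. Letting $t\to\infty$ and then $t_1\to\infty$, we get $\sup_\xi\abs{F-LH}\to0$. With $\xi=\zeta/\la$ this is \eqref{fourier}.

By Lemma \ref{lem:bounds} we have $\omega_t\leq CS$ and $\abs{\partial_x\omega_t}\leq CS^2$, so $\omega_t$ is bounded in $H^1(\R)$. Also $J=\int\omega_t^2dx+o(1)$. By \eqref{kappa} and Plancherel's theorem,
\begin{equation}\label{plancherel}
\dot Y=\ka=\frac{\eta^2}{4\pi^2}\int_0^\infty\abs{\hat\omega_t}^2d\zeta+o(1).
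\end{equation}
The $H^1$ bound makes the tail of this integral uniformly small. As $\abs{d_t(s)}\leq Cs$, the square of the expectation in \eqref{fourier} is at most $\Ex\exp(-c\zeta^2\int_0^1\Theta)$. This is integrable in $\zeta$, since $\Ex(\int_0^1\Theta)^{-1/2}<\infty$ by Jensen's inequality. We may thus insert \eqref{fourier} into \eqref{plancherel}, and the Gaussian integral in $\zeta$ gives \eqref{delay}.
\end{proof}

For linear histories these expressions are explicit. Dufresne's identity \cite{Duf} says that, for $m>0$, $\int_0^\infty e^{2(B_s-ms)}ds$ has the law of $1/(2\mathsf g_m)$, where $\mathsf g_m$ is a gamma variable with parameter $m$. For $k<1$ and $m=\frac{1-k}2$, Brownian scaling shows that $\int_0^\infty\Xi_s^2e^{2ks}ds$ has the law of $1/(4\mathsf g_m)$. So for $d(s)=ks$ the expectation in \eqref{fourier} is the Fourier transform of
\begin{equation}\label{profile}
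\Ex\Big[\sqrt{\mathsf g_m/\pi}\,e^{-\mathsf g_mx^2}\Big]dx=\frac{(1+x^2)^{k/2-1}}{I(1-k)}\,dx=\frac{\cosh^{k-1}r}{I(1-k)}\,dr .
\end{equation}
Reversing the use of Plancherel's theorem gives
$$K(k):=\mathcal K[s\mapsto ks]=\frac{\eta^2L^2}{4\pi}\frac{I(3-2k)}{I(1-k)^2}.$$
This function is continuous and positive, and tends to $0$ as $k\uparrow1$. It is decreasing by the definition of $\mathcal K$. So it has a unique fixed point $\ka_\infty$, which lies in $(0,1)$.

\begin{lemma}\label{lem:rate}
There is $k<1$ with $d_t(s)\leq ks+C$ for all $t$ and $s\geq0$, and $\ka(t)\to\ka_\infty$.
\end{lemma}

\begin{proof}
Fix $k\in(\ka_\infty,1)$, so that $K(k)<k$. Choose $T$ so large that this inequality persists when the integral in $\mathcal K$ is restricted to $[0,T]$. Let $y(t):=Y(t)-kt$. If $t$ is large and $y(t)=\max_{[t-T,t]}y$, then $d_t(s)\geq ks$ on $[0,T]$, so $\dot y(t)<0$ by \eqref{delay}. Hence for large $t'$ and all $t\geq t'$,
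$$y(t)\leq\max_{[t'-T,t']}y\leq y(t')+C .$$
As $y$ is Lipschitz, and decreasing in the distant past, this holds for all $t'\leq t$ with a larger $C$. This is the first claim. It implies that the integrals in \eqref{fourier} and \eqref{delay} have an almost surely integrable majorant independent of $t$.

Now let $\ka(t_i)\to\limsup_{t\to\infty}\ka$ with $t_i\to\infty$. A subsequence of $Y(t_i+\cdot)-Y(t_i)$ converges locally uniformly to a Lipschitz function $Y^*$, whose increments we call $d_t^*$. By \eqref{delay} and dominated convergence, $Y^*\in C^1$ and
$$\dot Y^*(t)=\mathcal K[d^*_t]=\lim_i\ka(t_i+t)\quad\text{for all }t\in\R.$$
So $\dot Y^*$ is maximal at $0$. Since $\abs{\pt d_t^*}\leq C$, we may differentiate under the expectation to get
$$0=\Ex\Big[\Big(\int_0^\infty\Theta_se^{2d^*_0(s)}ds\Big)^{-3/2}\int_0^\infty\Theta_se^{2d^*_0(s)}\big(\dot Y^*(0)-\dot Y^*(-s)\big)ds\Big].$$
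The integrand is non-negative, so $\dot Y^*$ is constant on $(-\infty,0]$. This constant is at most $k$ and is a fixed point of $K$. Thus $\limsup\ka=\ka_\infty$. The same argument applies to $\liminf\ka$.
\end{proof}

This proves part (1) of the theorem. By Lemma \ref{lem:rate} and \eqref{fourier}, $\omega_t$ converges weakly to $L$ times the probability density \eqref{profile} with $k=\ka_\infty$. The $\omega_t$ are non-negative and uniformly Lipschitz, and their integrals tend to $L$. Hence
\begin{equation}\label{L1conv}
\chi\abs{v_r}\to\frac{L}{I(1-\ka_\infty)}\cosh^{\ka_\infty-1}r\quad\text{locally uniformly and in }L^1(\R,dr).
\end{equation}

Finally, let $t_i\to\infty$ be arbitrary. As $\nu$ is finite, the proof of Theorem \ref{thm:general}(2) applies to this sequence. So $v(\cdot,t_i)$ subconverges, smoothly on bounded ranges of $r$, to a geodesic traversed with the speed \eqref{L1conv}. By \eqref{L1conv} and \eqref{outer}, the length of $v(\cdot,t_i)$ over $\{\abs r\geq R,\ \abs a\leq\eps\}$ tends to zero as $i\to\infty$, $R\to\infty$ and $\eps\to0$. Thus the geodesic joins $p^-$ to $p^+$. As $U-v$ is negligible, part (2) follows. \qed

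\section{Flows into analytic targets}\label{sect:analytic}

Let $N$ be as in Theorem \ref{thm:analytic}. A collar whose neck does not shrink to a point is so thin that we can remove it and apply Simon's method \cite{Simon} on the compact surface $\hat\Sigma$.

\begin{lemma}\label{lem:loj}
Let $t_i\to\infty$ be a sequence along which the flow converges as in Theorem \ref{thm:known}. Suppose that $\lim_{\eps\to0}\liminf_iL_\eps(t_i)>0$ for each collapsing geodesic. Then there is $\al>1$ with $E(t_i)-E_\infty\leq G(t_i)^\al$ for all large $i$.
\end{lemma}

\begin{proof}
We write $G=G(t_i)$ and may assume $G>0$, as otherwise the flow is stationary. By \eqref{short}, $\la\leq CG^2$ on each collapsing collar. So \eqref{speed} and Lemma \ref{lem:bounds} give
\begin{equation}\label{du}
\abs{du}_g\leq C\big(\la/\rho+\min(1,\rho^{-1/2}G)+e^{-c/\rho}\big).
\end{equation}
Let $a_*:=c_*/\abs{\log G}$, with $c_*$ so small that $e^{-c/\rho}\leq G^2$ on $\{\abs a\leq2a_*\}$. On this set the energy is at most $CG^2\abs{\log G}$, and $\abs{u_s}+\abs{u_\theta}\leq CG$.

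We cut $M$ along the collapsing geodesics, extend each half collar to a half infinite cylinder, and fill in the punctures. Each half of $\{\abs a\leq a_0\}$ then lies in a disc with a conformal coordinate of modulus $e^{-\sigma}$, where $\sigma\leq C/\rho$ is the $s$-distance to $\abs a=a_0$. On cylinders of unit $s$-length next to $a=\pm a_*$ we interpolate between $u(t_i)$ and a constant, using a cut-off function and $\pi_N$, and we continue by this constant. This gives maps $\hat u_i$ on closed surfaces with
$$\abs{E(\hat u_i)-E(t_i)}\leq CG^2\abs{\log G},\qquad\norm{\tau(\hat u_i)}_{L^1}+\norm{\Phi(\hat u_i)}_{L^1}\leq CG .$$
Both norms are conformally invariant. For the last one we used $\norm{\bar\partial\Phi}_{L^1}\leq C\norm\tau_{L^2}$ and the estimate $\norm{\Phi-P_g\Phi}_{L^1}\leq C\norm{\bar\partial\Phi}_{L^1}$ of \cite{RTP} on $(M,g)$, whose constant depends only on the genus.

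We identify the closed surfaces with $\hat\Sigma$, matching the disc coordinates, so that their conformal structures converge smoothly. Norms now refer to smooth convergent metrics in these classes. As $\hat u_i$ is constant for $\sigma\geq C\abs{\log G}$, we have $\norm{\tau(\hat u_i)}_{L^2}\leq CG^{-C}$. By interpolation,
\begin{equation}\label{Lp}
\norm{\tau(\hat u_i)}_{L^p}\leq CG^{1-\eps(p)},\qquad\text{where }\eps(p)\to0\text{ as }p\downarrow1 .
\end{equation}
For the same reason \eqref{du} gives $\abs{\partial_s\hat u_i}+\abs{\partial_\theta\hat u_i}\leq Ce^{-c\sigma}$, so $d\hat u_i$ is bounded in $L^{p_0}$ for some $p_0>2$. For $p$ close to $1$ we thus have $\hat u_i\to u_\infty$ in $W^{1,2p}(\hat\Sigma)$, and then in $W^{2,p}(\hat\Sigma)$ by \eqref{Lp}. In particular $E(u_\infty)=E_\infty$.

After pulling back by diffeomorphisms that converge smoothly to the identity, the conformal structures lie in a finite dimensional analytic slice of Teichm\"uller space. In an analytic chart around the limit, $E$ is a function of $x=(\text{map},\text{conformal structure})$. Its gradient is an analytic map $W^{2,p}\times\R^d\to L^p\times\R^d$, with norm at most $C(\norm\tau_{L^p}+\norm\Phi_{L^1})$, and its Hessian at $0$ is symmetric and Fredholm of index $0$, compare \cite{FM,KRT}. We recall Simon's reduction to check that the exponent does not depend on $p$.

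Let $\Pi$ be the $L^2$ projection onto the kernel $\mathcal N$ of the Hessian. Then $\na E+\Pi$ has a local analytic inverse $\Psi$. By elliptic regularity and local uniqueness, $\mathcal N$ and the germ of $\Psi|_{\mathcal N}$ are independent of $p\in(1,2]$. For small $x$, the point $x':=\Psi(\Pi x)$ satisfies $\norm{x-x'}\leq C\norm{\na E(x)}$. Hence
$$\abs{E(x)-E(x')}\leq C\norm{\na E(x)}^2,\qquad\norm{\na E(x')}\leq C\norm{\na E(x)}.$$
The finite dimensional {\L}ojasiewicz inequality for $E\circ\Psi|_{\mathcal N}$ now gives $\abs{E(x)-E(0)}\leq C_p\norm{\na E(x)}^{\al_1}$, with $\al_1\in(1,2]$ independent of $p$. We choose $p$ with $\al_1(1-\eps(p))>1$ and apply this to $\hat u_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
(1) Let $t_i$ be the given sequence. We claim that there is $j$ such that
\begin{equation}\label{lojflow}
E(t)-E_\infty\leq G(t)^{1+1/j}
\end{equation}
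whenever $i\geq j$, $t\geq t_i$ and $\int_{t_i}^tG\leq1/j$. Otherwise we find times $t_j'\geq t_{i_j}\to\infty$ that violate \eqref{lojflow} and have $\int_{t_{i_j}}^{t_j'}G\to0$. Then $G(t_j')\to0$. By \eqref{slow}, the same geodesics collapse along $t_j'$ as along $t_{i_j}$, and the necks have the same distinct end points. So Lemma \ref{lem:loj} applies to a subsequence of $t_j'$, a contradiction.

While \eqref{lojflow} holds we have $G\leq-C\frac d{dt}(E-E_\infty)^{1/(j+1)}$. For large $i$ the integral $\int_{t_i}^tG$ therefore never reaches $1/j$, and the flow has finite length.

(2) If there is a sequence as in Theorem \ref{thm:known} along which no collar degenerates, or along which the only neck shrinks to a point, we are done. Otherwise Lemma \ref{lem:loj} applies to a subsequence of every sequence with $G(t_i)\to0$. As before, \eqref{lojflow} then holds for some $j$ and all large $t$. So the flow has finite length and Theorem \ref{thm:main} applies.
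\end{proof}

\section{A flow whose necks are not geodesics}\label{sect:counter}

It suffices to prove Theorem \ref{thm:counter} in genus $2$. Indeed, every $M$ covers the surface of genus $2$, and $P_g$ commutes with pull-back by finite coverings.

Let $\T:=\C/(\Z+i\Z)$ and $S^1:=\R/2\pi\Z$. The flow will take values in the region $x\geq1$, $\abs z\leq1$ of $\tilde N:=\R\times S^1\times S^1\times\T$, with coordinates $(x,y,z,\phi)$ and metric
$$dx^2+dy^2+dz^2+f\abs{d\phi}^2,\qquad f:=1+\cos^2y+V(x,z),\qquad V:=e^{-x}\big(1+\tfrac12(z-\cos x)^2\big).$$
Outside $\{x\geq1,\abs z\leq2\}$ we replace $V$ by $V_0$, its product with cut-off functions supported in $\{x>0\}$ and $\{\abs z<3\}$.

To obtain a closed target we wind the $x$-axis into a torus, following Topping \cite{Top}. Equip $S^1\times S^1$ with the metric $dx^2+(d\xi+\sin^2\xi\,dx)^2$. The curve $\cot\xi=x$, $0<\xi<\pi$, is an integral curve of the unit gradient field $\na x$. So it is a geodesic, and its normal is $\partial_\xi$. Let $\chi_1$ be as in Section \ref{sect:length} and set
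$$\hat V(x,\xi,z):=\sum_{k\in\Z}\chi_1(\cot\xi-x-2\pi k)\,V_0(x+2\pi k,z)\quad\text{for }0<\xi<\pi,$$
and $\hat V:=0$ otherwise. This function is smooth, since its derivatives are $O(\xi^{-C}e^{-\cot\xi})$ as $\xi\downarrow0$. Along the geodesic it equals $V_0$ and has zero normal derivative.

Let $N=T^6$ be the warped product of the base $(x,\xi,y,z)$ with $\T$, with factor $1+\cos^2y+\hat V$. Then $\tilde N$ is complete and immersed in $N$ totally geodesically. For a harmonic sphere in $N$, the equation $\operatorname{div}(f\na\phi)=0$ forces $\phi$ to be constant. Then $y$ and $z$ are constant. What remains is a weakly conformal map from $S^2$ to a $2$-torus, which is constant as well.

So solutions of \eqref{flow} are smooth and global, and $\abs{du}_g\leq C$ on $M$ by Lemmas \ref{lem:NB} and \ref{lem:bounds}. By uniqueness \cite{R14}, they preserve symmetries and stay in $\tilde N$ if they start there. With $e(\phi)=\frac12\abs{d\phi}^2$, the equations are
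\begin{equation}\label{system}
(\pt-\Delta)(x,z)=-\na V\,e(\phi),\qquad(\pt-\Delta)y=\sin(2y)\,e(\phi),\qquad f\pt\phi=\operatorname{div}(f\na\phi).
\end{equation}

Let $M^+:=\T\setminus D_R$, where $D_R$ is the disc of small radius $R$ around $0$, and let $M$ be its double. We consider solutions that are equivariant under two symmetries. Multiplication by $i$ acts on both halves of $M$ and on $\phi$. The reflection in $\partial M^+$ acts on the target by $y\mapsto-y$. Then $\partial M^+$ is a geodesic at all times, and we denote its length by $\ell$.

On $M^+$ we choose initial data as follows. The function $x$ is a large constant and $z=0$. The map $\phi$ interpolates radially between $0$ on $D_{2R}$ and the identity outside $D_{3R}$. The function $y$ is a smooth logarithmic cut-off from $0$ on $D_{2R}$ to $\pi/2$ outside $D_{\sqrt R}$. The initial energy tends to $2$ as $R\to0$ and $x\to\infty$. Since $-V_x\geq\frac12e^{-x}$, the maximum principle preserves $x\geq1$, $\abs z\leq1$ and $0\leq y\leq\pi/2$ on $M^+$.

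Let $X=(\bar x,\bar z)$ be the mean of $(x,z)$ over $(M,g(t))$.

\begin{lemma}\label{lem:body}
For suitable initial data we have $\ell(t)\to0$. For each $\eps>0$, we have $y\to\pi/2$ and $(x,z)-X\to0$ uniformly on $M^+\setminus\{a<\eps\}$. Furthermore $\bar x=\log t+O(1)$ and
\begin{equation}\label{ODE}
\dot X=-\tfrac1{2\pi}\na V(X)+o(1/t).
\end{equation}
\end{lemma}

\begin{proof}
The quotient of $(M^+,g(t))$ by the rotation is a disc with two marked points. Its only modulus is their distance in the Poincar\'e metric. For $\T\setminus D_R$ this distance increases from $0$ to $\infty$ as $R$ runs through $(0,\frac12)$. So $(M^+,g(t))$ is conformally and equivariantly equivalent to $\T\setminus D_{R(t)}$, with $R(t)$ continuous and $\phi$ homotopic to the inclusion.

Suppose that $R\leq\frac14$ and use the flat metric. On each closed horizontal or vertical line that misses $D_R$ we have $\int\abs{\phi'}^2\geq1$ and $\int\cos^2y\leq2\min\cos^2y+2\int\abs{y'}^2$. Hence
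$$\tfrac12\int\big(\tfrac12\abs{y'}^2+f\abs{\phi'}^2\big)\geq\tfrac12+\tfrac18\int\cos^2y .$$
Integrating over these lines gives $\int_Me(\phi)\geq2-4R$ and
$$\tfrac12E\geq1-2R+\tfrac14\int_{M^+}\abs{dy}^2+\tfrac18\int_{\T\setminus[-R,R]^2}\cos^2y\geq1-2R+\frac{c_0}{\abs{\log R}}$$
with a universal $c_0>0$. In the last step we used $y^2+\cos^2y\geq1$ and $\int y^2\leq C\abs{\log R}\int\abs{dy}^2$, which holds as $y=0$ on $\partial D_R$. For any small $R_0$ we can thus choose initial data such that $R(t)<R_0$ and $E-\int e(\phi)\leq5R_0$ for all $t$.

Suppose that $\ell\not\to0$. By \eqref{slow} and $G\in L^2$, there are $t_i\to\infty$ with $\ell(t_i)\geq c$ and $G(t_i)\to0$. The limit is a non-constant branched minimal immersion of $M$ that meets $\{y=0\}$. By the monotonicity formula its area in $\{\abs y\leq\pi/4\}$ is at least $c(N)$. But its energy there is at most $C(N)(E-\int e(\phi))\leq5C(N)R_0$. This is impossible for small $R_0$, so $\ell\to0$ and $R\to0$.

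By symmetry the means of $\phi$ over the circles of the collar are constant, so $d\phi$ is negligible. The gradient bound gives $\abs{x-\bar x}\leq C\abs{\log\rho}$ on the collar and $\abs{x-\bar x}\leq C$ elsewhere. Since
\begin{equation}\label{mean}
4\pi\dot X=-\int_M\na V(x,z)\,e(\phi)\,dv_g,
\end{equation}
we obtain $c\leq\frac d{dt}e^{\bar x}\leq C$, that is $\bar x=\log t+O(1)$.

By Lemma \ref{lem:NB} and $G\in L^2$, the tension tends to zero locally uniformly on $\T\setminus\{0\}$. Consider a limit of $(x-\bar x,y,z,\phi)$ along any sequence of times. By \eqref{system}, $x-\bar x$ and $z$ become harmonic functions of finite energy, and $y$ becomes a bounded superharmonic function. All three are therefore constant. So $\phi$ is a translation and $\sin2y=0$, and the bound on $E-\int e(\phi)$ leaves only $y=\pi/2$. As $\abs{\log\rho}$ is uniformly integrable, the constant limit of $(x,z)-X$ is zero. Finally $\int_Me(\phi)\to2$, so \eqref{mean} gives \eqref{ODE}.
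\end{proof}

On the collar we now write $x,y,z$ also for the means over circles. They differ from the functions themselves by negligible terms. By \eqref{system} and Lemma \ref{lem:metric} they satisfy
\begin{equation}\label{heat}
\abs{\Box x}+\abs{\Box y}+\abs{\Box z}\leq C\rho .
\end{equation}

\begin{lemma}\label{lem:exp}
There is $k\in(0,\frac25]$ with $\la(t)\leq Ce^{-kt}$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$, and $t_1$ so that $y\geq\frac32$ at $a=\eps$ for $t\geq t_1$. Suppose that $\la e^{kt}$ is unbounded for some $k\in(0,\frac25]$. Let $t_2$ be a time at which it first reaches a very large value. Then $\ka(t_2)\leq k$. Moreover $\Lambda(t):=\la(t_2)e^{k(t_2-t)}$ satisfies $\Lambda\geq\la$ on $[t_1,t_2]$ and $\Lambda(t_1)\geq\eps$.

The region $\{4\Lambda(t)\leq a\leq\eps,\ t_1\leq t\leq t_2\}$ is empty at time $t_1$. On it, $(4\Lambda/a)^{1/2}$ is a supersolution of $\Box$ by \eqref{barriers}. Since $y\geq0$, the maximum principle, \eqref{barriers} and \eqref{heat} give
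$$y\geq\tfrac32\big(1-(4\Lambda/a)^{1/2}\big)-C(2\eps-\rho)$$
there. So for small $\eps$ we have $y\geq\frac12$ at $a=16\la$ and $t=t_2$. As $y=0$ at $a=0$, we get $J(t_2)\geq\frac1{64}-o(1)$. By \eqref{kappa} this contradicts $\ka(t_2)\leq k$ if $k<\eta^2/(256\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $t_i\to\infty$, and choose $x_i\in2\pi\Z$ with $\abs{x_i-\log t_i}\leq\pi$. Along a subsequence, $t_ie^{-x_i}\to m>0$. By \eqref{ODE}, we may also assume that $X(t_iT)-(x_i,0)$ converges, locally uniformly in $T\in(0,\infty)$, to a solution $\zeta=(\zeta_1,\zeta_2)$ of
$$\dot\zeta=-\tfrac m{2\pi}\na V(\zeta).$$
Here $V$ is given by its formula on all of $\R^2$. The curve $\zeta$ is analytic, with $\dot\zeta_1>0$, $\zeta_1=\log T+O(1)$ and $\abs{\zeta_2}\leq1$. If it contained a straight segment, it would lie on a line, and $\zeta_2$ would be constant. The equation would then give $\zeta_2\equiv\cos\zeta_1$, which is absurd. So $\zeta$ contains no straight segment.

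We claim that the neck retraces $\zeta$. On $Q_i:=\{t_i/2\leq t\leq t_i,\ e^{-kt_i/4}\leq a\leq\eps\}$ consider
$$h:=(x-x_i,z,y)-\big(\zeta(t_i^{-1}(t+\log a)),\tfrac\pi2\big).$$
The argument of $\zeta$ lies in $[\frac25,1]$, and $\la/a\leq Ce^{-kt_i/4}$ by Lemma \ref{lem:exp}. Since $\Box(t+\log a)=\la^2/a^2$ and $\abs{\na\log a}=\rho/a$, \eqref{heat} gives $\abs{\Box h}\leq C\rho+Ct_i^{-2}$. By Lemma \ref{lem:body}, $h\to0$ uniformly on the side $a=\eps$. By the gradient bound, $\abs h\leq Ct_i$ on $Q_i$. Using \eqref{barriers}, the maximum principle yields
$$\abs h\leq Ct_i\,a^{-1/2}\big(e^{-kt_i/8}+e^{-(t-t_i/2)/5}\big)+C(2\eps-\rho)+Ct_i^{-2}t+o(1).$$
For $t=t_i$ and $a\geq e^{-kt_i/8}$ the right hand side is at most $C\eps+o(1)$.

As $\eps$ is arbitrary, the curves $\sigma\mapsto v(e^{-\sigma t_i},t_i)$ converge in $N$, locally uniformly on $(0,k/8]$, to the arc $\sigma\mapsto\zeta(1-\sigma)$ in the flat torus $\{\xi=0,\ y=\pi/2,\ \phi=\text{const}\}$. The same estimate shows that the part of the neck preceding this arc shrinks to the point $\zeta(1)$. A geodesic of $N$ contained in the flat torus is straight, so the arc contains no geodesic segment.

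It remains to prove the energy decay. Let $\norm\cdot$ be the $L^2$ norm on $(M^+,g(t))$. The Poincar\'e inequality holds uniformly on $M^+$. This follows from Hardy's inequality $\int_0^{a_0}h^2da\leq4\int_0^{a_0}a^2h_a^2da$ for $h(a_0)=0$, as the rest of $M^+$ is connected and has bounded geometry. The proof of Lemma \ref{lem:body} shows that $(V+\abs{\na V})e(\phi)\leq C/t$. Testing \eqref{system} with $(x,z)-X$ therefore gives
$$\norm{dx}+\norm{dz}\leq C(G+1/t).$$

For $y_1:=\pi/2-y$ we similarly get $\norm{dy_1}^2+\int y_1\sin(2y_1)e(\phi)\leq G\norm{y_1}+C\ell$. For large $t$ we have $y_1\sin2y_1\geq y_1^2$ outside $\{a<\eps\}$, while on this set $y_1\sin2y_1\geq0$ and $e(\phi)\leq C\eps$. The Poincar\'e inequality gives $\norm{y_1}^2\leq C(\norm{dy_1}^2+\int y_1^2e(\phi))$. For small $\eps$ we conclude that
$$\norm{dy}^2+\int_{M^+}\cos^2y\,e(\phi)\leq C(G^2+\ell).$$

Finally write $\phi=\mathrm{id}+\varphi$, where $\varphi:M^+\to\C$ has bounded oscillation. By \eqref{system}, $\norm{\Delta\varphi}\leq G+C\norm{d(x,y,z)}$. Integration by parts gives
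$$\norm{d\varphi}^2\leq C\norm{\Delta\varphi}^2+C(\ell+R),\qquad\int_{M^+}e(\phi)\leq1+CR+\tfrac12\norm{d\varphi}^2.$$
Here $R\leq C\ell$, since the half collar has modulus at least $c/\ell$ and at most $C\abs{\log R}$.

Altogether $E-2\leq CG^2+C/t\leq-C\frac{d}{dt}E+C/t$, and so $E-2\leq C/t$. Since $E\geq2-4R\to2$, we have $E_\infty=2$.
\end{proof}

\begin{rmk}\label{rmk:examples}
If we omit $x$, $\xi$, $z$ and $V$, the target becomes the analytic manifold $S^1\times\T$ with metric $dy^2+(1+\cos^2y)\abs{d\phi}^2$. The proof of Lemma \ref{lem:body} shows that the flow splits into the two tori $y=\pm\pi/2$. So Theorem \ref{thm:analytic} applies, and the neck is a segment of the $y$-axis of length $L=\pi$. By \eqref{law}, $\ka_\infty$ takes every value in $(0,1)$ as $\eta$ varies.
\end{rmk}

\end{document}
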